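\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\HS}{$H_0S$}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\begin{center}
{\Large Dirichlet series of polynomials in several variables:\\[2pt]
continuation theorems and undecidability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

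Given $Q,P_1,\dots,P_T\in\R[X_1,\dots,X_N]$ and $\theta\in\R^N$, put $\mu_n=e^{2\pi i\theta_n}$ and
$$
Z(Q,P_1,\dots,P_T,\theta,s)=\sum_{m_1,\dots,m_N\ge1}
\frac{\mu_1^{m_1}\cdots\mu_N^{m_N}\,Q(m)}{P_1(m)^{s_1}\cdots P_T(m)^{s_T}} .
$$
Two questions have guided the study of these series.

The first is to determine the polynomials for which $Z$ continues meromorphically to $\C^T$. Sufficient conditions are due to Mellin (\cite{Me}), Mahler (\cite{Ma1}), Cassou-Noguès (\cite{CN}), Sargos (\cite{Sa}) and Lichtin (\cite{Li}). Essouabri (\cite{Es}) introduced a wider hypothesis, \HS, and proposed it as probably optimal.

The second is to determine, when no $\mu_n$ equals $1$, whether $Z$ is entire, and then to compute its values at negative integers. After Cassou-Noguès (\cite{CN}) and Chen and Eie (\cite{CE}), de Crisenoy (\cite{dC}) did this under a hypothesis HDF, and showed by an example that poles can occur under \HS. Later work on these values still rests on HDF (\cite{dCE}, \cite{EMR}).

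We prove that {\bf both questions are undecidable}. For the first, we show that the height zeta function of the positive integral points of {\bf any} affine variety occurs inside the series $\sum P(m)^{-s}$ of an explicit integer polynomial, with a remainder that is meromorphic on $\C$. Consequently no effective list of sufficient conditions can be complete, already in $19$ variables. The second question is undecidable even within the class \HS.

We also prove positive results for the whole class \HS. The continuation theorem stated in \cite{Es} for all real polynomials of this class fails for certain Liouville coefficients (Example \ref{liouville}). We prove it for algebraic coefficients and algebraic $\theta$. We then show that under \HS{} the series is {\bf entire} for almost every twist, and for most twists by roots of unity of large prime order if the coefficients are algebraic. For these twists de Crisenoy's formula for the values at negative integers remains true.

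The common tool is the Poisson formula. It writes $Z$ as a sum of oscillatory integrals indexed by $\theta+\Z^N$, and only the frequencies lying on a certain algebraic hypersurface can produce poles. We continue these integrals by resolution of singularities, as Bernstein--Gelfand (\cite{BG}) and Atiyah (\cite{At}) did for complex powers. We bound them using a recurrence obtained by Bernstein's dimension count (\cite{Be}), in the form used by Zeilberger (\cite{Ze}). A related regularity theorem for Fourier transforms of algebraic measures is due to Aizenbud and Drinfeld (\cite{AD}). Our two constructions were suggested by de Crisenoy's example.

\section*{Plan}

\noindent Statements of the main results.\\
Some remarks.\\
Lemmas on polynomials in several variables.\\
Continuation of the integrals $Y$.\\
Proof of Theorems \ref{mero} and \ref{entire}.\\
Proof of Theorems \ref{univ} and \ref{undec1}.\\
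Proof of Theorem \ref{undec2}.

\section*{Statements of the main results}

\begin{notation}
We put $J=[1,+\infty)$, $\N^*=\N\setminus\{0\}$, $e(x)=e^{2\pi ix}$, $\un=(1,\dots,1)$ and $\sigma=\Re s$. For $\Pb=(P_1,\dots,P_T)$ we put $\Pb^{-s}=\prod_tP_t^{-s_t}$, so that
$$Z(Q,\Pb,\theta,s)=\sum_{m\in\N^{*N}}e(\theta\cdot m)\,Q(m)\,\Pb(m)^{-s}.$$
We write $Z(P,s)=\sum_m P(m)^{-s}$ and $\zeta_\mu(s)=\sum_{m\ge1}\mu^mm^{-s}$.
\end{notation}

\begin{defi}
The family $\Pb$ is \emph{proper} if every $P_t$ is positive on $J^N$ and $\prod_tP_t(x)\to+\infty$ as $|x|\to+\infty$ in $J^N$.

A smooth function $f>0$ on $J^N$ satisfies \HS{} if $\partial^\alpha f\ll f$ for every $\alpha\in\N^N$. It satisfies HDF if there is $\epsilon>0$ such that $\partial^\alpha f\ll x_n^{-\epsilon}f$ whenever $\alpha_n\ge1$.
\end{defi}

We begin with the positive results, which are used in the later proofs.

\begin{theo}\label{mero}
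Let $\Pb$ be a proper family of polynomials satisfying \HS. Assume one of the following:

a) the coefficients of the $P_t$ and the coordinates of $\theta$ are algebraic ($\theta=0$ is allowed);

b) $\theta$ lies outside a certain null set, which depends only on $\Pb$.

\noindent Then for every $Q$ the series $Z(Q,\Pb,\theta,\cdot)$ continues meromorphically to $\C^T$. Its poles have order at most $N$ and lie on hyperplanes $a\cdot s=l$, where $l\in\Z$ and $a$ belongs to a finite subset of $\Z^T\setminus\{0\}$. For bounded $\sigma$, and at a fixed distance from these hyperplanes, it has polynomial growth.
\end{theo}

\begin{theo}\label{entire}
Let $\Pb$ be a proper family of polynomials satisfying \HS, and let $Q$ be a polynomial. For almost every $\theta$ the series $Z(Q,\Pb,\theta,\cdot)$ is entire, and for all $k\in\N^T$
\begin{equation}\label{values}
Z(Q,\Pb,\theta,-k)=\sum_\alpha a_\alpha\prod_{n=1}^N\zeta_{\mu_n}(-\alpha_n),
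\qquad\text{where } Q\,\Pb^k=\sum_\alpha a_\alpha X^\alpha .
\end{equation}
If the $P_t$ have algebraic coefficients, there is a nonzero form $\Delta\in\Z[X_1,\dots,X_N]$ such that the same holds for every algebraic $\theta$ for which $\Delta$ has no zero on $\theta+\Z^N$.
\end{theo}

We now drop \HS. Let $D\in\Z[X_1,\dots,X_n]$, and let $W\in\N[X_1,\dots,X_n]$ depend on every variable. Put
$$\zeta_{D,W}(w)=\sum_{x\in\N^{*n},\ D(x)=0}W(x)^{-w}.$$

\begin{theo}[universality]\label{univ}
From $D$ and $W$ one can construct a proper polynomial $P\in\Z[X_1,\dots,X_{n+2}]$ and an integer $d\ge1$ such that, for large $\sigma$,
$$Z(P,s)=\phi(s)\,\zeta_{D,W}\big(d(2s-1)\big)+G(s).$$
Here $\phi$ is entire and not identically zero, and $G$ is meromorphic on $\C$ with rational poles.
\end{theo}

This gives a negative solution to the first question.

\begin{theo}\label{undec1}
There is an algorithm which attaches to each $F\in\Z[X_1,\dots,X_n]$ a proper polynomial $P\in\Z[X_1,\dots,X_{n+10}]$ such that:

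$\star$ if $F$ has no zero in $\N^{*n}$, then $Z(P,\cdot)$ is meromorphic on $\C$, with rational poles;

$\star$ otherwise $Z(P,\cdot)$ has a vertical line as natural boundary.

\noindent The set of proper $P\in\Z[X_1,\dots,X_{19}]$ for which $Z(P,\cdot)$ continues meromorphically to $\C$ is not recursively enumerable.
\end{theo}

The last theorem does the same for the second question.

\begin{theo}\label{undec2}
There are algorithms which attach to each integer polynomial $F$ proper integer polynomials $P$ and $P'$ satisfying \HS, and a vector $\theta$ with coordinates in $\{\frac12,\pm\sqrt2\}$, such that:

a) $Z(1,P,\theta,\cdot)$ is entire if and only if $F$ has no integral zero;

b) $\sum_m(-1)^{m_1+\dots+m_N}P'(m)^{-s}$ is entire if and only if $F$ has no rational zero.

\noindent In particular, no algorithm decides whether a series with all $\mu_n\ne1$, attached to a polynomial satisfying \HS, has a pole.
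\end{theo}

\section*{Some remarks}

We shall use the following result.

\begin{theoA}[{\cite[Théorème 1]{dC}}]
If $\Pb$ is a proper family of polynomials satisfying HDF and no $\theta_n$ is an integer, then $Z(Q,\Pb,\theta,\cdot)$ is entire.
\end{theoA}

\begin{rem}
Let $c$ be a prime and $a\in\Z^N$. Since $\Delta(a+ck)\equiv\Delta(a)\pmod c$, the condition of Theorem \ref{entire} holds for $\theta=a/c$ when $c\nmid\Delta(a)$. This covers all but $O(c^{N-1})$ of the $c^N$ twists by $c$-th roots of unity. The $p$-adic interpolation theorem \cite[Théorème 5]{dC} is deduced from \eqref{values} alone. For the twists of Theorem \ref{entire} it therefore holds with \HS{} in place of HDF.
\end{rem}

\begin{rem}
If $D$ is homogeneous and $W=X_1+\dots+X_n$, then $\zeta_{D,W}/\zeta$ is the height zeta function of the positive rational points of the projective variety $D=0$. Systems of equations are covered by taking sums of squares. So Mellin's problem contains the continuation problem for all these height zeta functions.
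\end{rem}

\begin{rem}
Our undecidability statements use only Matiyasevich's theorem (\cite{Mat}) and its version with nine unknowns (\cite{Jo}). A negative solution of Hilbert's tenth problem over $\Q$ has been announced in \cite{OA}. Granting it, Theorem \ref{undec2} b) gives undecidability for the twist $\mu=(-1,\dots,-1)$ as well.
\end{rem}

The following Bessel integrals, familiar from the Chowla--Selberg formula, appear in all our examples.

\begin{lemma}\label{bessel}
For $\eta\in\R^r$ and $\sigma>r/2$ we have $\int_{\R^r}(1+|v|^2)^{-s}e(\eta\cdot v)\,dv=K_r(|\eta|,s)$, where
\begin{equation}\label{K}
K_r(\rho,s)=\frac{\pi^{r/2}}{\Gamma(s)}\int_0^\infty t^{s-r/2-1}e^{-t-\pi^2\rho^2/t}\,dt .
\end{equation}
For $\rho>0$ this function is entire in $s$ and positive for real $s>0$. For $\rho\ge\rho_0>0$ it is $O(e^{-\rho})$, locally uniformly in $s$.
\end{lemma}

\begin{proof}
Write $\Gamma(s)(1+|v|^2)^{-s}=\int_0^\infty t^{s-1}e^{-t(1+|v|^2)}dt$ and integrate the Gaussian. The bound follows from $t+\pi^2\rho^2/t\ge\pi\rho+\frac12(t+\pi^2\rho_0^2/t)$.
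\end{proof}

The next example shows that Theorem \ref{mero} needs an arithmetic hypothesis. The main theorem of \cite{Es} and its twisted form \cite[Théorème 6]{dC} are stated without one, so we do not use them. Small divisors of this kind go back to the work of Hardy and Littlewood on Hecke's series (\cite{HL}).

\begin{ex}\label{liouville}
Let $\alpha>0$ be irrational, with $\operatorname{dist}(k\alpha,\Z)\le\exp(-e^{7k})$ for infinitely many $k\ge1$. Then $P=X\big(1+(Y-\alpha X)^2\big)$ is proper and satisfies \HS, but $Z(P,\cdot)$ has no meromorphic continuation to a neighbourhood of $1$.
\end{ex}

\begin{proof}
Both factors satisfy \HS, hence so does $P$, and $P$ is clearly proper. The sum of $P(x,y)^{-s}$ over $x\ge1$, $y\le0$ converges for $\sigma>2/3$. Add it to $Z(P,s)$ and apply the Poisson formula in $y$. For real $s>1$ the result is $K_1(0,s)\zeta(s)+S(s)$, where
$$S(s)=2\sum_{k\ge1}K_1(k,s)\,C_k(s),\qquad C_k(s)=\sum_{x\ge1}\frac{\cos 2\pi k\alpha x}{x^s}.$$
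We have $-1\le C_k(s)\le\zeta(s)$. For the lower bound, write $\Gamma(s)C_k(s)=\int_0^\infty t^{s-1}\,\Re\frac z{1-z}\,dt$ with $z=e(k\alpha)e^{-t}$, and use $\Re\frac z{1-z}\ge-|z|$.

As $s\to1^+$, $C_k(s)$ tends to $-\log|2\sin\pi k\alpha|$ and $K_1(k,s)$ tends to $\pi e^{-2\pi k}$. Dominated convergence gives $(s-1)S(s)\to0$. Since $7>2\pi$, Fatou's lemma gives $S(s)\to+\infty$. No function meromorphic at $1$ has both properties.
\end{proof}

\section*{Lemmas on polynomials in several variables}

We write $P^+$ for the polynomial whose coefficients are the absolute values of those of $P$, and $\|P\|$ for the largest of these absolute values.

\begin{lemma}\label{classes}
1) The classes \HS{} and HDF are stable under sums and products. They contain the nonzero Laurent polynomials with nonnegative coefficients, and the nonzero polynomials with $P\ge cP^+$ on $J^N$ for some $c>0$.

2) Let $\Pb$ be a proper family of polynomials satisfying \HS. There are $\delta>0$ and a rational $\epsilon\in(0,\frac14)$ such that on $\Omega=[1-2\epsilon,+\infty)^N$ the $P_t$ are positive and
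$$P_t\gg1,\qquad \partial^\alpha P_t\ll P_t,\qquad \prod_tP_t\gg(1+|x|)^\delta .$$
\end{lemma}

\begin{proof}
1) Use Leibniz's rule and $x^\alpha\partial^\alpha P\ll P^+$.

2) Some derivative of $P_t$ is a nonzero constant, so $P_t\gg1$ on $J^N$. The minimum of $\prod_tP_t$ on $\{x\in J^N:|x|=r\}$ is a semialgebraic function of $r$ tending to infinity, so it is $\gg r^\delta$ for some $\delta>0$. For small $\epsilon$, Taylor's formula gives $|P_t(x+y)-P_t(x)|\le\frac12P_t(x)$ and $\partial^\alpha P_t(x+y)\ll P_t(x)$ when $x\in J^N$ and $y\in[-2\epsilon,2\epsilon]^N$. This carries the estimates to $\Omega$.
\end{proof}

The next lemma is a form of Malgrange's division lemma.

\begin{lemma}\label{division}
Let $b,b'\in\C[s_1,\dots,s_T]$ have degree at most $d$. Let $F$ be holomorphic near the closed polydisc $\mathcal U$ of centre $s_0$ and radius $1$. With constants depending only on $d$ and $T$,
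$$\|bb'\|\asymp\|b\|\,\|b'\|,\qquad \|b\|\,|F(s_0)|\ll(1+|s_0|)^d\sup_{\mathcal U}|bF| .$$
\end{lemma}

\begin{proof}
The Mahler measure $\mathcal M$ is multiplicative, and is comparable to $\|\cdot\|$ in bounded degree. This gives the first estimate. Since $\log|F(s_0)|$ is at most the mean of $\log|F|$ on the distinguished boundary of $\mathcal U$, we have $\mathcal M(b(s_0+\cdot))\,|F(s_0)|\le\sup_{\mathcal U}|bF|$. Finally $\|b\|\ll(1+|s_0|)^d\|b(s_0+\cdot)\|$.
\end{proof}

\begin{defi}
Let $h\in\C[\eta_1,\dots,\eta_N]$. We call $\theta$ \emph{Diophantine for $h$} if there is $A$ such that $|h(2\pi i\xi)|\gg(1+|\xi|)^{-A}$ for all $\xi\in\theta+\Z^N$ with $h(2\pi i\xi)\ne0$.
\end{defi}

\begin{lemma}\label{dioph}
Almost every $\theta$ is Diophantine for $h$. If $h$ has algebraic coefficients, so is every algebraic $\theta$.
\end{lemma}

\begin{proof}
We may assume $d=\deg h\ge1$. The polynomials $\theta\mapsto h(2\pi i(\theta+k))$, $k\in\Z^N$, have the same part of top degree. By the Remez inequality (\cite{BrG}), the subset of $[0,1]^N$ on which one of them has modulus less than $\lambda$ has measure $O(\lambda^{1/d})$, uniformly in $k$. Take $\lambda=(1+|k|)^{-d(N+1)}$ and apply the Borel--Cantelli lemma.

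In the algebraic case write $h(2\pi i\xi)=g_\xi(\pi)$, where $g_\xi(X)=h(2iX\xi)$. The coefficients of $g_\xi$ lie in a fixed number field, have bounded denominators, and have conjugates $\ll(1+|\xi|)^d$. If $g_\xi\ne0$, a fixed multiple of its norm is a nonzero $g\in\Z[X]$ of bounded degree with $\|g\|\ll(1+|\xi|)^{O(1)}$. By Mahler's transcendence measure for $\pi$ (\cite{Ma2}), nonzero integer polynomials of bounded degree satisfy $|g(\pi)|\gg\|g\|^{-O(1)}$. The other conjugate factors of $g$ are $\ll(1+|\xi|)^d$ at $\pi$, and the result follows.
\end{proof}

\section*{Continuation of the integrals $Y$}

In this section $\Pb$ is a proper family of polynomials satisfying \HS, $Q$ is a monomial $X^\alpha$, and $\K\subset\R$ is the field generated by the coefficients of the $P_t$. We take $\epsilon,\delta,\Omega$ from Lemma \ref{classes}.

Put $q(x)=(x-1+\epsilon)(1-x)$. Let $\chi_0$ be the smooth function which is $0$ for $x\le1-\epsilon$, is $1$ for $x\ge1$, and has derivative proportional to $e^{-1/q}$ in between. The reason for this choice is the differential equation $q^2\chi_0''=q'\chi_0'$. Put
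$$\chi(x)=\prod_n\chi_0(x_n),\qquad f(x,s)=\chi(x)Q(x)\Pb(x)^{-s},\qquad Y(\xi,s)=\int_{\R^N}f(x,s)e(\xi\cdot x)\,dx .$$
Let $\sigma_0=(\deg Q+N+1)/\delta$ and $V=\{s:\sigma_t>\sigma_0\text{ for all }t\}$. For $s\in V$ with $\sigma$ bounded, Lemma \ref{classes} gives $\partial_x^\gamma f\ll(1+|s|)^{|\gamma|}(1+|x|)^{-N-1}$. Hence for every $B\in\N$
\begin{equation}\label{decay}
Y(\xi,s)\ll(1+|s|)^B(1+|\xi|)^{-B}\qquad(s\in V,\ \sigma\text{ bounded}),
\end{equation}
and the Poisson formula gives
\begin{equation}\label{poisson}
Z(Q,\Pb,\theta,s)=\sum_{\xi\in\theta+\Z^N}Y(\xi,s)\qquad(s\in V).
\end{equation}

\begin{prop}\label{resol}
There is a finite set $\mathcal A\subset\Z^T\setminus\{0\}$ such that, for every $\xi\in\R^N$, the function $Y(\xi,\cdot)$ continues meromorphically to $\C^T$, with poles of order at most $N$ lying on the hyperplanes $a\cdot s=l$ ($a\in\mathcal A$, $l\in\Z$).
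\end{prop}

\begin{proof}
\emph{Step 1: resolution.} By Hironaka's theorem (\cite{Hi}) there are a smooth projective variety $\mathcal X$ over $\R$, a birational morphism $\mathcal X\to(\mathbb P^1)^N$ and a divisor $\mathcal D\subset\mathcal X$ with simple normal crossings such that:

$\star$ the morphism is an open immersion outside $\mathcal D$;

$\star$ $g=\xi\cdot x$ defines a morphism $\mathcal X\to\mathbb P^1$;

$\star$ $\mathcal D$ contains the poles of $g$, and the zeros and poles of the $x_n$, the $P_t$ and $dx$.

These data can be chosen so that the vectors $-(\operatorname{ord}_CP_t)_t$, for $C$ a component of $\mathcal D$, lie in a finite set independent of $\xi$. Indeed, let $\mathcal W\subset\mathbb A^N_\R$ be an irreducible closed subvariety. Carry out the construction over $\R(\mathcal W)$, with $\xi$ the generic point. It spreads out over a dense open subset of $\mathcal W$, above which $\mathcal X$ and all intersections of components of $\mathcal D$ are smooth. After shrinking this subset, the fibres at its real points have the required properties, all with the same multiplicities. Noetherian induction concludes. Let $\mathcal A$ be the set of nonzero vectors obtained.

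\emph{Step 2: local form.} Each point of the compact manifold $\mathcal X(\R)$ is the centre of a chart $y$ in which the $x_n$, the $P_t$ and the Jacobian are Laurent monomials times analytic units. Moreover $g$ is either analytic or, after absorbing a unit into one coordinate, equal to $\pm y^{-\kappa}$ with $\kappa\in\N^N\setminus\{0\}$.

Take the chart small. If some $x_n$ is finite and less than $1-\epsilon$ at the centre, then $\chi=0$ on the chart. Otherwise the $x_n$ which are finite at the centre exceed $1-2\epsilon$. The others satisfy $|x_n|>1$ and have constant sign on each open orthant of the chart. So on each orthant either $\chi=0$, or the orthant maps into $\Omega$ and $\chi$ is smooth up to its boundary.

By a partition of unity, $Y(\xi,s)$ is therefore a finite sum of integrals
$$\int_{\R_+^N}\prod_jy_j^{a_j\cdot s+l_j}\ \psi(y,s)\,e(\pm y^{-\kappa})\,dy .$$
Here $a_j\in\mathcal A\cup\{0\}$, $l_j\in\Z$, and $\psi$ is smooth, compactly supported in $y$ and entire in $s$. If $g$ is analytic we include $e(g)$ in $\psi$ and put $\kappa=0$. Since $Q\Pb^{-s}$ is integrable on $\Omega$, we have $a_j\cdot\sigma+l_j>-1$ for $s\in V$.

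\emph{Step 3: integrations by parts.} If $\kappa_j>0$, then $e(\pm y^{-\kappa})$ is a constant multiple of $y^\kappa y_j\partial_je(\pm y^{-\kappa})$. Integrating by parts gives an integral of the same form, with the exponents increased by $\kappa$. No boundary term and no denominator appears. By repetition, the exponents of all variables occurring in $y^\kappa$ become as large as we wish.

If $\kappa_j=0$ and $a_j\ne0$, we integrate the power of $y_j$ repeatedly and differentiate $\psi$. This raises the exponent of $y_j$, and introduces the simple denominators $a_j\cdot s+l_j+1$, $a_j\cdot s+l_j+2$, and so on. If $a_j=0$, then $l_j>-1$ and nothing needs to be done. Each variable contributes a given hyperplane at most once.
\end{proof}

To sum over $\xi$ we need estimates that are uniform in $\xi$. They come from a recurrence.

\begin{lemma}\label{rec}
There are $c_0,\dots,c_r\in\K[\eta,s]$, with $c_0\ne0$, such that
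\begin{equation}\label{recurrence}
\sum_{j=0}^rc_j(2\pi i\xi,s)\,Y(\xi,s+j\un)=0\qquad(\xi\in\R^N,\ s\in V).
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\prod_tP_t\prod_nq(x_n)^2$. For $I\subset\{1,\dots,N\}$ put $\chi_I=\prod_{n\in I}\chi_0'(x_n)\prod_{n\notin I}\chi_0(x_n)$. Using $q^2\chi_0''=q'\chi_0'$, an induction on $r$ shows that for $j+|\gamma|\le r$ we have, on $\Omega\cap\{E\neq0\}$,
$$\partial_x^\gamma f(x,s+j\un)=E^{-r}\,\Pb^{-s}\sum_IR_{j,\gamma,I}(x,s)\,\chi_I ,$$
where $R_{j,\gamma,I}\in\K[x,s]$ has degree at most $\deg Q+r\deg E$ in $x$.

The families $(R_{j,\gamma,I})_I$ lie in a $\K(s)$-vector space of dimension $O(r^N)$, and there are $\gg r^{N+1}$ pairs $(j,\gamma)$. For large $r$ we get a relation $\sum c_{j,\gamma}(s)\,\partial_x^\gamma f(x,s+j\un)=0$, with $c_{j,\gamma}\in\K[s]$ not all zero. By continuity it holds for all $x$ and $s$. After translating $s$, the smallest $j$ that occurs is $0$. Now take the Fourier transform.
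\end{proof}

For special $\xi$ all the coefficients in \eqref{recurrence} may vanish. We then differentiate, as in Wegschaider's method for multiple sums (\cite{We}). Given $\xi$, choose $\gamma$ of minimal length such that the polynomials $b_j(s)=(\partial_\eta^\gamma c_j)(2\pi i\xi,s)$ are not all zero. When all $\sigma_t$ are large, $Y$ is of class $C^{|\gamma|}$ in $\xi$. Apply $\partial_\xi^\gamma$ to \eqref{recurrence}. By minimality, the terms in which $Y$ is differentiated vanish. Thus
\begin{equation}\label{rec2}
\sum_jb_j(s)\,Y(\xi,s+j\un)=0 ,
\end{equation}
and this identity extends meromorphically to $\C^T$.

Let $\beta(\xi)=\|b_j\|$ for the first $j$ with $b_j\ne0$. Let $\mathcal H\subset\K[\eta]$ be the finite set of nonzero coefficients of all the $\partial_\eta^\gamma c_j$, viewed as polynomials in $s$. Then:

(i) $\beta(\xi)=|h(2\pi i\xi)|\ne0$ for some $h\in\mathcal H$;

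(ii) $\beta(\xi)=\|c_0(2\pi i\xi,\cdot)\|$ whenever $c_0(2\pi i\xi,\cdot)\ne0$.

For $R>0$ put $S_R=\{s:|\sigma_t|<R\text{ for all }t\}$. Only finitely many hyperplanes of Proposition \ref{resol} meet $S_{R+2}$. Let $\Lambda_R(s)$ be the product of the $N$-th powers of their equations, one for each hyperplane.

\begin{prop}\label{uniform}
For each $R$ there is $M$ with the following property. For every $B$ there is $C$ such that
$$\Lambda_R(s)\,Y(\xi,s)\ll\beta(\xi)^{-M}(1+|\xi|)^{-B}(1+|s|)^C\qquad(\xi\in\R^N,\ s\in S_R).$$
\end{prop}

\begin{proof}
After a bounded translation of $s$ in \eqref{rec2}, we may assume that $\|b_0\|\asymp\beta(\xi)$. Fix an integer $M>R+2+\sigma_0$. Iterating \eqref{rec2} gives
$$b(s)\,Y(\xi,s)=\sum_{j=M}^{M+r}\tilde b_j(s)\,Y(\xi,s+j\un),\qquad b(s)=\prod_{j=0}^{M-1}b_0(s+j\un).$$
The polynomials $b$ and $\tilde b_j$ have bounded degree, and $\|\tilde b_j\|$ is bounded by a fixed power of $2+|\xi|$. By Lemma \ref{division}, $\|b\|\gg\beta(\xi)^M$.

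For $s\in S_{R+2}$ the points $s+j\un$ on the right lie in $V$. By \eqref{decay}, for every $B$ the right side is $\ll(1+|\xi|)^{-B}$ times a power of $1+|s|$. Apply Lemma \ref{division} to $b$ and $F=\Lambda_RY(\xi,\cdot)$, which is holomorphic on $S_{R+2}$.
\end{proof}

\begin{prop}\label{nonres}
If $c_0(2\pi i\xi,\cdot)\ne0$, then $Y(\xi,\cdot)$ is entire.
\end{prop}

\begin{proof}
Let $R>\sigma_0+1$. By (ii), $\beta$ is bounded below on a compact neighbourhood $\mathcal N$ of $\xi$. So the functions $\Lambda_RY(\xi',\cdot)$, $\xi'\in\mathcal N$, are locally uniformly bounded on $S_R$. They depend continuously on $\xi'$ on $V\cap S_R$, hence on $S_R$ by Vitali's theorem.

Let $\varphi_\nu\ge0$ be smooth functions of integral $1$, whose supports lie in $\mathcal N$ and shrink to $\xi$. For $s\in V$ put
$$F_\nu(s)=\int\varphi_\nu(\xi')\,Y(\xi',s)\,d\xi'=\int f(x,s)\Big(\int\varphi_\nu(\xi')e(\xi'\cdot x)\,d\xi'\Big)dx .$$
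The inner integral is a Schwartz function of $x$, and $f$ has polynomial growth locally uniformly in $s\in\C^T$. So $F_\nu$ is entire.

By the identity theorem, $\Lambda_RF_\nu=\int\varphi_\nu\Lambda_RY$ on $S_R$, and these functions are locally bounded uniformly in $\nu$. By Lemma \ref{division} with $b=\Lambda_R$, the same is true of the $F_\nu$ on $S_{R-1}$. They converge to $Y(\xi,\cdot)$ on $V$. By Vitali's theorem $Y(\xi,\cdot)$ is holomorphic on $S_{R-1}$, and $R$ is arbitrary.
\end{proof}

\section*{Proof of Theorems \ref{mero} and \ref{entire}}

\begin{proof}[Proof of Theorem \ref{mero}]
By linearity we may assume that $Q$ is a monomial. Suppose that $\theta$ is Diophantine for every $h\in\mathcal H$. By Lemma \ref{dioph} this holds in case a). It also holds for all monomials at once when $\theta$ is outside a null set.

By (i), $\beta(\xi)^{-1}$ has polynomial growth on $\theta+\Z^N$. Apply Proposition \ref{uniform} with $B$ large. The series $\sum_{\xi\in\theta+\Z^N}\Lambda_R(s)Y(\xi,s)$ converges normally on the compact subsets of $S_R$, and its sum is $\ll(1+|s|)^C$. Since $R$ is arbitrary, the theorem follows from \eqref{poisson}.
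\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
\emph{Step 1: holomorphy.} The family $(P_1,\dots,P_T,X_1,\dots,X_N)$ is proper and satisfies \HS. Its series is
$$\tilde Z(s,w)=\sum_me(\theta\cdot m)\,Q(m)\,\Pb(m)^{-s}\prod_nm_n^{-w_n}.$$
Apply the previous section to this family and to each monomial of $Q$. For each monomial choose a nonzero coefficient of $c_0$ in $\K[\eta]$. Let $h_0$ be the product of these coefficients and of $\eta_1\cdots\eta_N$.

Suppose that $\theta$ is Diophantine for the elements of all the sets $\mathcal H$, and that $h_0(2\pi i\xi)\ne0$ on $\theta+\Z^N$. Then no $\mu_n$ equals $1$. By Proposition \ref{nonres}, every term of \eqref{poisson} is entire. Lemma \ref{division} removes the factor $\Lambda_R$ from the normal convergence proved above, so $\tilde Z$ is entire.

These conditions hold for almost every $\theta$. If $\K$ is a number field, let $h_1$ be the part of top degree of $h_0$, and let $\Delta$ be a nonzero multiple of $N_{\K/\Q}(h_1)$ with integer coefficients. If $\xi$ is algebraic and $h_0(2\pi i\xi)=0$, the transcendence of $\pi$ gives $h_1(\xi)=0$, hence $\Delta(\xi)=0$. So the conditions also hold for the algebraic $\theta$ in the statement.

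\emph{Step 2: the values.} We follow the exchange argument of \cite{dC}. By Hölder's inequality the domain of absolute convergence of $\tilde Z$ is convex. On its interior the series therefore agrees with its continuation.

This interior contains $(s,0)$ when all $\sigma_t$ are large. Hence $Z(Q,\Pb,\theta,s)=\tilde Z(s,0)$ is entire. It also contains $(-k,w)$ when all $\Re w_n$ are large. Hence
$$\tilde Z(-k,w)=\sum_\alpha a_\alpha\prod_n\zeta_{\mu_n}(w_n-\alpha_n)$$
for all $w$. Taking $w=0$ gives \eqref{values}.
\end{proof}

\section*{Proof of Theorems \ref{univ} and \ref{undec1}}

It is easy to make a polynomial small on the zeros of $D$. The difficulty is to continue the sum over all the other lattice points. We attach to each $x$ a plane lattice whose covolume does not involve $D(x)$, and whose dual has a short vector only when $D(x)=0$.

\begin{proof}[Proof of Theorem \ref{univ}]
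On $J^n$ we have $W\ge\max_jx_j$. Put
$$d=\deg D+2,\qquad c=2+2D^+(\un),\qquad H=cW^d,\qquad E=WD ,$$
with the convention $\deg0=0$. Then $H\ge2W$ and $H\ge2W^2D^+$ on $J^n$. Define
\begin{equation}\label{P}
P(x,u,v)=4H^2+(2v-1)^2+\big(2H(u-v)-E\,(2v-1)\big)^2 .
\end{equation}
An upper bound for $P$ bounds $x$, then $v$, then $u$. So $P$ is proper.

\emph{Step 1: completing the sum over $u$.} Put $\tilde P(x,j,v)=P(x,1-j,v)$. On $J^{n+2}$ we have $|E|(2v-1)\le Hv\le H(j+v-1)$. Therefore
$$\tilde P\ge H^2(j+v-1)^2\gg H^2(j+v)^2\gg\tilde P^+ .$$
By Lemma \ref{classes} and Theorem \ref{mero}, $Z(\tilde P,\cdot)$ is meromorphic on $\C$ with rational poles. It remains to study $Z(P,s)+Z(\tilde P,s)$, in which $u$ runs through $\Z$.

\emph{Step 2: the Poisson formula.} Fix $x\in\N^{*n}$, and put $t=u-v$ and $y=v-\frac12$. Then
$$P=4H^2\big(1+(y/H)^2+(t-Ey/H)^2\big).$$
This is an even function of $(t,y)$. So the sum over $u\in\Z$, $v\ge1$ is half the sum over $(t,y)\in\Z\times(\frac12+\Z)$. For $\sigma>1$, Lemma \ref{bessel} gives
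$$\sum_{u\in\Z,\ v\ge1}P^{-s}=\frac{(2H)^{1-2s}}4\sum_{(k,l)\in\Z^2}(-1)^lK_2\big(|(k,\,kE+lH)|,\,s\big).$$

\emph{Step 3: summing over $x$.} There are three kinds of terms.

$\star$ The terms with $k=l=0$ give $\dfrac{\pi(2c)^{1-2s}}{4(s-1)}\,Z\big(W,d(2s-1)\big)$. By Theorem \ref{mero} this is meromorphic on $\C$ with rational poles.

$\star$ The terms with $D(x)=0$, $l=0$ and $k\ne0$ give $\phi(s)\,\zeta_{D,W}(d(2s-1))$, where
$$\phi(s)=\tfrac12(2c)^{1-2s}\sum_{k\ge1}K_2(k,s).$$
By Lemma \ref{bessel}, $\phi$ is entire and is positive for real $s>0$.

$\star$ In every other term we have $|(k,kE+lH)|\ge W$. This is clear if $|k|\ge W$. If $|k|<W$ and $l\ne0$, then $|kE|\le H/2$, so $|kE+lH|\ge H/2\ge W$. If $l=0$, then $k$ and $D(x)$ are nonzero integers, so $|kE|\ge W$.

For fixed $x$ the vectors $(k,kE+lH)$ are distinct points of $\Z^2$. By Lemma \ref{bessel}, the terms of the third kind contribute $O(H^{1-2\sigma}e^{-W/2})$, locally uniformly in $s\in\C$. Their sum over $x$ is entire.
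\end{proof}

\begin{proof}[Proof of Theorem \ref{undec1}]
Let $\tau$ be the divisor function, and put
$$\mathcal E(w)=\sum_{m\ge1}\frac{\tau(m)^3}{m^{w}}=\zeta(w)^4\prod_p\big(1+4p^{-w}+p^{-2w}\big).$$
Estermann (\cite{Est}) proved that $\mathcal E$ is meromorphic for $\Re w>0$ and has the imaginary axis as natural boundary.

Add eight variables $a_1,b_1,\dots,a_4,b_4$ to the variables $x_1,\dots,x_n$ of $F$. Put
$$D=F(x)^2+\sum_{j=1}^3(a_jb_j-a_4-b_4)^2,\qquad
W=(x_1\cdots x_n)^2\,(a_1b_1+a_2b_2+a_3b_3+a_4+b_4),$$
and let $P$ be given by Theorem \ref{univ}. The system $a_1b_1=a_2b_2=a_3b_3=a_4+b_4=m$ has $(m-1)\tau(m)^3$ solutions in positive integers. Hence
$$\zeta_{D,W}(w)=4^{-w}L(w)\big(\mathcal E(w-1)-\mathcal E(w)\big),\qquad
L(w)=\sum_{x\in\N^{*n},\ F(x)=0}(x_1\cdots x_n)^{-2w}.$$

If $F$ has no zero in $\N^{*n}$, then $L=0$ and $Z(P,\cdot)=G$. Otherwise $L$ is holomorphic and not identically zero for $\Re w>\frac12$. Then $Z(P,\cdot)$ is meromorphic to the right of the line $\sigma=\frac12+\frac1{2d}$. A meromorphic continuation across a point of this line would continue $\mathcal E(w-1)$ across $\Re w=1$, which is impossible.

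By the nine unknowns theorem (\cite{Jo}), the set of $F\in\Z[X_1,\dots,X_9]$ without a zero in $\N^{*9}$ is not recursively enumerable. The last assertion follows.
\end{proof}

\section*{Proof of Theorem \ref{undec2}}

This time the Diophantine equation is imposed on the frequencies. Fix an odd integer $n$ and a real algebraic number $\omega\notin\Z$. Put $\Xi=(\omega+\Z)\times(\frac12+\Z)^n$. We use the $2n+2$ variables $x$, $m$, $y=(y_1,\dots,y_n)$ and $z=(z_1,\dots,z_n)$.

\begin{prop}\label{gadget}
From $D\in\Z[X_1,\dots,X_n]$ one can construct a proper polynomial $P\in\Z[x,m,y,z]$ satisfying \HS{} such that
$$Z(s)=\sum_{(x,m,y,z)\in\N^{*(2n+2)}}e\big(\omega(x-z_1-\dots-z_n)\big)\,(-1)^{m+y_1+\dots+y_n}\,P^{-s}$$
is entire if and only if $D(\xi/\xi_0)\ne0$ for all $(\xi_0,\xi)\in\Xi$.
\end{prop}

\begin{proof}
The set $\Xi$ is stable under changes of sign of the coordinates of $\xi$. Replacing $D$ by the product of the $D(\pm X_1,\dots,\pm X_n)$, we may assume that $D$ is even in each variable. Let $d\ge1$ be an integer with $d\ge\deg D$, and let $c=2d+3$. Put
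$$u=z/m,\qquad \lambda=y-m\un,\qquad t=x-y\cdot u,\qquad U=1+|u|^2,$$
$$A=U^{d+1}+mD(u)^2,\qquad B=1+|\lambda|^2/m,\qquad P=m^c\,(t^2+AB).$$
Then $P$ is an integer polynomial. For $m\ge1$ it is at least as large as each of $m$, $U$, $B$ and $t^2$, whatever the signs of $x$ and $y$. So all the variables are bounded by a power of $2P$. Thus $P$ is proper, and for large $\sigma$ the series still converges absolutely when $(x,y)$ runs through $\Z^{n+1}$.

\emph{Step 1: $AB$ satisfies HDF and $P$ satisfies \HS.} The derivatives of positive order of $mB=m+|\lambda|^2$ are $\ll(mB)^{1/2}$, and $mB\gg m+|y|$. So $mB$ and $B$ satisfy HDF.

The derivatives of positive order of $D(z/m)$ are $\ll U^{d/2}/m$. Those of $mD(u)^2$ are therefore
$$\ll|D(u)|\,U^{d/2}+U^d/m\ll A\,(mU)^{-1/2},$$
because $|D(u)|\le(A/m)^{1/2}$ and $U^d\le A/U$. Now $mU\gg m+|z|$, and $U^{d+1}$ satisfies HDF by Lemma \ref{classes}. Hence $A$ and $AB$ satisfy HDF.

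The derivatives of positive order of $t$ are $\ll(1+|u|)(1+|y|/m)\ll(AB)^{1/2}$. So all derivatives of $t^2$ are $\ll t^2+AB$, and $P$ satisfies \HS.

\emph{Step 2: letting $(x,y)$ run through $\Z^{n+1}$ changes $Z$ by an entire function.} For $x=0$, and for $x=-j$ with $j\ge1$, the function $t^2$ is a Laurent polynomial with nonnegative coefficients. By Step 1 and Lemma \ref{classes}, the proper polynomials $P(0,m,y,z)$ and $P(-j,m,y,z)$ satisfy HDF. Every variable carries a nontrivial twist. By Theorem A, the terms with $x\le0$ and $y\in\N^{*n}$ have an entire sum.

Now suppose that some $y_j\le0$. Then $|\lambda|\ge m$, so $AB\ge U|\lambda|\gg m+|z|+|\lambda|$. The Poisson formula gives
$$\sum_{x\in\Z}e(\omega x)(t^2+AB)^{-s}=(AB)^{\frac12-s}\sum_{\xi_0\in\omega+\Z}e(\xi_0\,y\cdot u)\,K_1\big(|\xi_0|\sqrt{AB},\,s\big).$$
Since $\omega\notin\Z$, the right side decreases exponentially in $\sqrt{AB}$, locally uniformly in $s\in\C$. So these terms also have an entire sum.

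\emph{Step 3: the completed sum.} Put $x'=x-z_1-\dots-z_n$. Then $t=x'-\lambda\cdot u$. Since $n$ is odd, the twist equals $e(\omega x')(-1)^{\lambda_1+\dots+\lambda_n}$. We have
$$t^2+AB=A\Big(1+\frac{t^2}A+\frac{|\lambda|^2}m\Big),\qquad
\xi_0x'-\xi\cdot\lambda=\xi_0t+(\xi_0u-\xi)\cdot\lambda .$$
By the Poisson formula in $(x',\lambda)$, the completed sum equals
$$S(s)=\sum_{m,z}\ \sum_{(\xi_0,\xi)\in\Xi}m^{\frac n2-cs}A^{\frac12-s}K_{n+1}(\rho,s),$$
where, with $v=\xi/\xi_0$,
\begin{equation}\label{rho}
\rho^2=\xi_0^2\,\big(U^{d+1}+mD(u)^2+m|u-v|^2\big).
\end{equation}
For real $s>0$ all the terms are positive. For large real $s$ the double series therefore converges absolutely.

\emph{Step 4: the case where $D(\xi/\xi_0)$ never vanishes.} We have $\rho\ge|\xi_0|\gg1$. By \eqref{rho}, each of $\sqrt A$, $|u|$, $|v|$ and $|\xi|$ is $\ll\rho$, and $|D(u)|+|u-v|\ll\rho\,m^{-1/2}$. The mean value theorem gives $D(v)\ll\rho^d\,m^{-1/2}$.

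On the other hand, $\xi_0^dD(v)$ is a nonzero element of $\Q(\omega)$ with bounded denominator and with conjugates $\ll\rho^d$. Taking its norm gives $|D(v)|\gg\rho^{-C}$ for a constant $C$.

Hence $m$, and then $|z|=m|u|$, are $\ll\rho^{O(1)}$. The same now holds for $A$ and for all the summation variables. By Lemma \ref{bessel}, $S$ converges normally on every compact subset of $\C$. So $Z$ is entire.

\emph{Step 5: the case where $D(v)=0$ for some $(\xi_0,\xi)\in\Xi$.} The coordinates of $v$ are nonzero, and by evenness we may take them positive. For each $m$ choose $z_j=\lceil mv_j\rceil$. Then $u-v$ and $D(u)$ are $O(1/m)$, so $A\asymp1$ and $\rho\asymp1$. These terms alone make $S$ diverge at $s_1=(n+2)/(2c)$.

By \eqref{K}, $\Gamma(s)S(s)=\int_0^\infty r^s\,d\nu(r)$ for a positive measure $\nu$. This integral converges for all large real $s$ and diverges at $s_1$. By Landau's theorem on Laplace transforms of positive measures, its abscissa of convergence $\sigma_1\ge s_1>0$ is a singular point. Since $\Gamma$ is holomorphic at $\sigma_1$, the function $S$ is not entire. By Step 2, neither is $Z$.
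\end{proof}

\begin{proof}[Proof of Theorem \ref{undec2}]
Let $F$ have $r$ variables and degree at most $k$. In each case we construct $D$, add an unused variable if this is needed to make $n$ odd, and apply Proposition \ref{gadget}.

a) Take $\omega=\sqrt2$ and
$$D(w,v_1,\dots,v_r)=(8w^2-1)^2+\Big[(2w)^kF\Big(\frac{v_1-w}{2w},\dots,\frac{v_r-w}{2w}\Big)\Big]^2 .$$
Let $w=(l+\frac12)/(\sqrt2+l_0)$ with $l,l_0\in\Z$. The equation $8w^2=1$ reads $2(2l+1)^2=(\sqrt2+l_0)^2$. It holds exactly when $l_0=0$ and $2l+1=\pm1$. The ratios $v_j/w$ are then arbitrary odd integers, so the arguments of $F$ are arbitrary integers. Thus $D$ vanishes at some $\xi/\xi_0$ if and only if $F$ has an integral zero.

b) Take $\omega=\frac12$, so that every twist is $-1$. The points $\xi/\xi_0$ are now the rational vectors whose coordinates are $2$-adic units. Put
$$D(v,w)=\prod_{j=1}^r(w_j^2+7)^k\cdot F\Big(\frac{v_1-1}{w_1^2+7},\dots,\frac{v_r-1}{w_r^2+7}\Big).$$
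Since $-7$ is a square in $\Z_2$, the number $w^2+7$ has arbitrarily large $2$-adic valuation for suitable odd integers $w$. Given $a\in\Q$, we can therefore choose an odd $w$ such that $v=1+a(w^2+7)$ is a $2$-adic unit. Thus $D$ vanishes at some $\xi/\xi_0$ if and only if $F$ has a rational zero.

By Theorem \ref{mero} these series are meromorphic on $\C$, so they fail to be entire exactly when they have a pole. The last assertion follows from a) and Matiyasevich's theorem.
\end{proof}

\end{document}
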